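# Vacuum Stability and the Heavy Higgs Spectrum in the Non-Minimal Supersymmetric Standard Model with $\tan\beta\simeq m_t/m_b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the heavy Higgs masses of the Non-Minimal Supersymmetric Standard Model (NMSSM). If the electroweak vacuum is the absolute minimum of the tree-level potential, with $\tan\beta\ge4$ and $|\mu|\ge m_Z$, the charged Higgs mass obeys $m_C^2>m_W^2+3\mu^2/(2+\sin2\beta)$. This holds for all singlet couplings, trilinear terms and CP phases, and the coefficient of $\mu^2$ is optimal. We then consider $t$–$b$–$\tau$ unification with universal soft terms and radiative symmetry breaking. In an explicit range of couplings, the one-loop evolution is shown to violate the bound for every value of $m_0$, $A$ and $M_{1/2}$. The electroweak vacuum of that model is therefore at best metastable at tree level.

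## 1. Introduction

In the NMSSM [1] the Higgs bilinear of the minimal model (MSSM) arises from the expectation value $s$ of a singlet, $\mu=\lambda s$. Unification of the third-generation Yukawa couplings fixes $\tan\beta\simeq m_t/m_b$. Ananthanarayan and Pandita [2,3] studied this limit with universal soft terms, using the renormalization group (RG) improved tree-level potential. At their sample points they found $s\sim10$ TeV, a decoupled singlet, and a heavy spectrum apart from the lightest Higgs boson. They compared the vacuum energy with that of the symmetric point, and cautioned that they could not tell how near their points were to a true ground state.

The vacuum structure has since received much attention. Positivity of the mass matrices restricts the charged Higgs mass [4,5], but the lower bound of Ref. [5] becomes trivial in the MSSM limit $\lambda,k\to0$ at fixed $\mu$. Kanehata et al. [6] and Kobayashi, Shimomura and Takahashi [7] found deeper minima along D-flat and F-flat directions. Their conditions depend on all the singlet parameters and are applied point by point, as are the algebraic and numerical minimizations of Refs. [8,9]. For the unified MSSM, Carena et al. [10] found numerically that the pseudoscalar mass lies well below $|\mu|$.

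In this paper we show that absolute stability by itself makes the second Higgs doublet heavy. The competing field configuration generically lies close to the D-flat direction of Refs. [6,7]. The new observation is that at $S=-s/2$ every singlet parameter can be eliminated from the comparison, leaving an optimal inequality between two masses. We then prove, without a parameter scan, that the unified model violates this inequality. Throughout we use the approximation of Ref. [2]: one-loop evolution down to a scale $Q_0$, and the tree-level potential at that scale.

## 2. The Model

The Higgs superpotential is $-\lambda S\,H_1\!\cdot\!H_2+\frac13kS^3$, which differs from that of Ref. [2] by a sign that can be absorbed in $H_1$. Define

$$N=|H_1|^2+|H_2|^2,\qquad D=|H_2|^2-|H_1|^2,\qquad p=H_1\!\cdot\!H_2 ,$$

so that $N^2=D^2+4|p|^2+4|H_1^\dagger H_2|^2$. With $\bar g^2=(g^2+g'^2)/2$, the potential is

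$$
\begin{aligned}
V={}&|kS^2-\lambda p|^2+\lambda^2|S|^2N+\tfrac14\bar g^2D^2+\tfrac12g^2|H_1^\dagger H_2|^2\\
&+m_{H_1}^2|H_1|^2+m_{H_2}^2|H_2|^2+m_S^2|S|^2+\left(-\lambda A_\lambda Sp+\tfrac13kA_kS^3+{\rm h.c.}\right).
\end{aligned}\tag{1}
$$

We choose phases so that $\lambda,s,v_1,v_2>0$, while $k,A_\lambda,A_k$ may be complex. We take $\tan\beta=v_2/v_1>1$ and $m_Z^2=\bar g^2v^2$, and write

$$\sigma=\sin2\beta,\quad c=-\cos2\beta,\quad p_0=\tfrac12\sigma v^2,\quad K=ks,\quad B=A_\lambda+K^* .$$

Let $m^2=m_{H_1}^2+m_{H_2}^2+2\mu^2$ and $M_A^2=m^2+\lambda^2v^2$. The charged Higgs mass is $m_C^2=m_W^2+m^2$ [1]. The minimization conditions for the doublets make $B$ real and give

$$
m_{H_1}^2=-\mu^2+\tfrac c2m_Z^2+m^2\sin^2\beta,\qquad
m_{H_2}^2=-\mu^2-\tfrac c2m_Z^2+m^2\cos^2\beta,\qquad
\mu B=\tfrac12\sigma M_A^2 .\tag{2}
$$

For real parameters the singlet condition is

$$m_S^2=-2K^2-KA_k-\lambda^2v^2+\frac{\lambda p_0}{s}(2K+A_\lambda).\tag{3}$$

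For the RG equations [1] we use $z=(\alpha_G/2\pi)\ln(M_X/Q)$, with $\alpha_G=1/25.6$ and $M_X=1.9\times10^{16}$ GeV as in Ref. [2]. In units of $g_X^2=4\pi\alpha_G$, the squared gauge couplings are

$$u_3=(1-3z)^{-1},\qquad u_2=(1+z)^{-1},\qquad u_1=(1+\tfrac{33}5z)^{-1}.$$

Let $Y_i$, $i=t,b,\tau,\lambda,k$, be the squared Yukawa couplings in the same units. They obey

$$
Y_i'=Y_i\Big(\gamma_i-\sum_ja_{ij}Y_j\Big),\qquad
a=\begin{pmatrix}6&1&0&1&0\\1&6&1&1&0\\0&3&4&1&0\\3&3&1&4&2\\0&0&0&6&6\end{pmatrix}.\tag{4}
$$

Here $\gamma_i=\sum_aC_{ia}u_a$. The coefficients $(C_{i3},C_{i2},C_{i1})$ are $(\frac{16}3,3,\frac{13}{15})$, $(\frac{16}3,3,\frac7{15})$, $(0,3,\frac95)$, $(0,3,\frac35)$ and $(0,0,0)$, respectively.

For universal real soft terms $m_0^2\ge0$, $A$ and $M\equiv M_{1/2}$, the soft RG equations take the form

$$
A_i=A+e_iM-\sum_ja_{ij}\int_0^zY_jA_j,\qquad
I_i'=Y_i\Big(3m_0^2+G_iM^2+A_i^2-\sum_ja_{ij}I_j\Big),\tag{5}
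$$

where $I_i(0)=0$, $e_i=z\gamma_i$ and $G_i=2\int_0^z\sum_aC_{ia}u_a^3$. The Higgs soft masses are

$$
\begin{aligned}
m_{H_1}^2&=m_0^2+\tfrac12G_\lambda M^2-3I_b-I_\tau-I_\lambda,\\
m_{H_2}^2&=m_0^2+\tfrac12G_\lambda M^2-3I_t-I_\lambda,\qquad
m_S^2=m_0^2-2I_\lambda-2I_k .
\end{aligned}\tag{6}
$$

## 3. Results and Discussion

We begin with the bound, which needs no assumption about high energies.

**Theorem 1.** *Put $m_*^2=3\mu^2/(2+\sigma)$ and suppose that*

$$c^2m_*^2>m_Z^2\,\sigma\left(1+\tfrac54\sigma\right).\tag{7}$$

*If the electroweak vacuum is an absolute minimum of (1), then*

$$m_C^2>m_W^2+\frac{3\mu^2}{2+\sin2\beta}.\tag{8}$$

Condition (7) holds whenever $\tan\beta\ge4$ and $\mu\ge m_Z$. For $\tan\beta\ge40$ it needs only $\mu>18$ GeV.

*Proof.* Any polynomial $f(S)=\sum_{n\le4}f_nS^n$ with $f'(s)=0$ satisfies

$$f(-s/2)-f(s)=\tfrac9{16}f_4s^4-\tfrac98f_1s .$$

Apply this to $V$ for real $S$, with the doublets at their vacuum values. Then $f_4=|k|^2$ and $f_1=-2\lambda p_0\,{\rm Re}A_\lambda$, so $A_k$ and $m_S^2$ drop out. With $q=3ks^2/(4\lambda)$, the energy change is

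$$\lambda^2|q|^2-3\lambda^2p_0\,{\rm Re}\,q+\tfrac94\mu Bp_0 .$$

Now keep $S=-s/2$ and move the doublets to any neutral configuration. By (1) and (2), the further change is

$$
\begin{aligned}
&\left(\tfrac12m^2-\tfrac34\mu^2\right)(N-v^2)-\tfrac12m^2c\,(D-cv^2)+\tfrac14\bar g^2(D-cv^2)^2\\
&\qquad+\mu B\,({\rm Re}\,p-p_0)-2\lambda^2{\rm Re}\,[q^*(p-p_0)]+\lambda^2(|p|^2-p_0^2).
\end{aligned}
$$

Adding the two and using $\mu B=\frac12m^2\sigma+\lambda^2p_0$ gives the exact identity

$$
V-V_{\rm vac}=\tfrac12m^2L-\tfrac34\mu^2(N-v^2)+\tfrac14\bar g^2(D-cv^2)^2+\lambda^2\left|p-q+\tfrac12p_0\right|^2,\tag{9}
$$

where $L=N-cD+\sigma\,{\rm Re}\,p-\frac38\sigma^2v^2$.

Neutral doublets can realize any real $D$ and any complex $p$. Choose

$$p=q-\tfrac12p_0,\qquad D=c\,(v^2+m_*^2/\bar g^2).$$

By (7), $N\ge D\ge(c+\sigma/c)v^2\ge v^2$. The Cauchy–Schwarz inequality gives

$$cD-\sigma\,{\rm Re}\,p\le N\sqrt{1-\tfrac34\sigma^2}\le N\left(1-\tfrac38\sigma^2\right),$$

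so $L\ge0$.

Suppose that $m^2\le m_*^2$. Replacing $m^2$ by $m_*^2$ can only increase (9). Since $\frac34\mu^2=\frac12m_*^2(1+\frac\sigma2)$ and ${\rm Re}\,p\le N/2$, we obtain

$$
\begin{aligned}
V-V_{\rm vac}&\le\tfrac12m_*^2\left[-cD+v^2\left(1+\tfrac12\sigma-\tfrac38\sigma^2\right)\right]+\frac{c^2m_*^4}{4\bar g^2}\\
&=\frac{m_*^2}{4\bar g^2}\left[m_Z^2\sigma\left(1+\tfrac54\sigma\right)-c^2m_*^2\right]<0 .
\end{aligned}
$$

The vacuum is then not an absolute minimum. ∎

The bound has three immediate consequences.

First, when CP is conserved, $M_A^2$ and $M_A^2+(m_Z^2-\lambda^2v^2)\sigma^2$ are diagonal entries of the CP-odd and CP-even mass matrices in a suitable basis [1]. Both are at least $m^2$. The heaviest scalar and the heavier pseudoscalar are therefore heavier than $m_*$, which tends to $\sqrt{3/2}\,\mu$ at large $\tan\beta$.

Second, one row of the chargino mass matrix has squared norm $\mu^2+2m_W^2\cos^2\beta$. Since $6\cos^2\beta\le2+\sigma$, eq. (8) gives

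$$m_C^2>\frac{3\,m_{\chi_1^\pm}^2}{2+\sin2\beta}.$$

In particular, the charged Higgs boson is heavier than the lighter chargino.

Third, for $\tan\beta\ge40$ eq. (8) gives $m^2\sin^2\beta>1.46\mu^2$. By (2), stability then requires

$$\Phi\equiv m_{H_1}^2+0.45\,m_{H_2}^2>0 .\tag{10}$$

We next show that (8) cannot be improved.

**Theorem 2.** *Fix $\tan\beta>1$, $\mu>0$ and any $m^2$ with $m_*^2<m^2<\mu^2/\sigma$. There are real parameters for which an electroweak vacuum with these values is an absolute minimum of (1).*

*Proof.* Take $\lambda$ small and $s=\mu/\lambda$, with $B$ given by (2). Set

$$K=\tfrac13(\mu+B),\qquad A_\lambda=2K-\mu,\qquad A_k=-3\varepsilon K,$$

where $0<\varepsilon<1$, and fix the soft masses by (2) and (3). For small $\lambda$, $\mu-2K=(\mu-2B)/3$ is bounded below by a positive number. Below, $C$ denotes positive constants independent of $\lambda$.

Write $S=s\zeta$ and $r=|\zeta|$. Up to an additive constant,

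$$
V=a_0N-\tfrac c2(m^2+m_Z^2)D+\tfrac14\bar g^2D^2+\tfrac12g^2|H_1^\dagger H_2|^2-2{\rm Re}(bp)+\lambda^2|p|^2+\frac{y^2}{\lambda^2}+\chi r^2 .
$$

Here $\chi$ is a constant that stays bounded as $\lambda\to0$, and

$$
a_0=\tfrac12m^2-\mu^2(1-r^2),\qquad b=\mu(A_\lambda\zeta+K\zeta^{*2}),
$$

$$
y=\mu K\sqrt{(1-\varepsilon)(1-r^2)^2+\varepsilon|\zeta^2-\zeta^*|^2}.
$$

In this normalization $V_{\rm vac}$ is also bounded.

We have $a_0\ge-\mu^2$ and $0\le N-2|p|\le|D|+2|H_1^\dagger H_2|$. Completing squares therefore gives

$$V\ge\lambda^{-2}\left[y^2-(|b|-a_0)_+^2\right]-C(1+r^2),\tag{11}$$

where $x_+=\max(x,0)$. From $y\ge\mu K(1-r^2-\varepsilon)$ and $|b|\le\mu[Kr^2+(\mu-2K)r]$ we find

$$
y-(|b|-a_0)\ge\mu(\mu-2K)\left(r-\tfrac12\right)^2+\tfrac14\left[(2+\sigma)m^2-3\mu^2\right]-\varepsilon\mu K .
$$

Fix $\varepsilon$ so small that the last two terms have a positive sum. The bracket in (11) is then at least the smaller of $y^2$ and the square of this right-hand side. Since $y$ vanishes only at $\zeta^3=1$, the bracket exceeds $(1+r^4)/C$ outside any fixed neighbourhoods of these three points. There $V>V_{\rm vac}$ for small $\lambda$.

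By the $Z_3$ symmetry it remains to treat $\zeta$ near 1. Let $\mathbf x=(D,2p,2H_1^\dagger H_2)\in\mathbb R^5$, so that $N=|\mathbf x|$. Let $d$ be the distance of $\mathbf x$ from its vacuum value. At $\zeta=1$,

$$
V-V_{\rm vac}\ge\tfrac12m^2(N-cD-2\sigma\,{\rm Re}\,p)+\tfrac14\bar g^2(D-cv^2)^2 .
$$

The right-hand side is convex in $\mathbf x$ and has a nondegenerate minimum, equal to zero, at the vacuum. It is therefore at least $\min(d,d^2)/C$.

At $d=0$, stationarity gives $V-V_{\rm vac}\ge(\lambda^{-2}/C-C)|\zeta-1|^2$. The remaining mixed terms are bounded in magnitude by $Cd\,|\zeta-1|$. The sum of these three contributions is non-negative in a fixed small neighbourhood of $\zeta=1$, once $\lambda$ is small enough. ∎

We turn now to the unified model. References [2,3] report that $m_{H_1}^2$ and $m_{H_2}^2$ remain nearly degenerate, with $m_{H_2}^2\simeq-\mu^2-m_Z^2/2$. Any such solution violates (10). The following theorem establishes the conflict directly from the RG equations.

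**Theorem 3.** *At $M_X$ let $h_t=h_b=h_\tau=h$, with*

$$0.5\le h\le0.75,\qquad|\lambda|,|k|\le0.15,$$

*and let the soft terms be universal, with arbitrary $m_0^2\ge0$, $A$ and $M_{1/2}$. Let $z_0=z(Q_0)$ lie in $[0.18,0.19]$. Every real solution of the minimization conditions with $\tan\beta\ge40$, $\mu\ge m_Z$ and $m_{H_2}^2\le-m_Z^2/2$ satisfies*

$$M_A^2\sin^2\beta<1.46\,\mu^2 .\tag{12}$$

*Hence none of them is an absolute minimum.*

The range of $z_0$ corresponds to $Q_0\simeq1$–$5$ TeV. The range of $h$ gives $h_t(Q_0)$ between roughly 0.8 and 0.9, as appropriate for the measured top mass. The condition on $m_{H_2}^2$ expresses radiative symmetry breaking.

*Proof.* The last statement follows from (12) and Theorem 1. To prove (12), we suppose that it fails and derive a contradiction in five steps. All decimal constants below are rounded bounds on elementary expressions.

**(i) The Yukawa couplings.** Initially $Y_t=Y_b=Y_\tau=y_0\in[0.509,1.15]$ and $Y_\lambda,Y_k\le0.046$. Put

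$$x_i(z)=\int_0^zY_i,\qquad E_i=\exp\int_0^z\gamma_i,\qquad F_i=\int_0^{z_0}E_i .$$

Then $Y_i=Y_i(0)E_i\exp(-\sum_ja_{ij}x_j)$.

The $E_i$ are convex, so the trapezoidal rule bounds $F_i$ from above and the midpoint rule bounds it from below. Four subintervals for $t$ and $b$, and one for $\tau$, give

$$F_b\ge0.50,\qquad F_b\le F_t\le0.63,\qquad0.26\le F_\tau\le0.30 .$$

Since $\gamma_t<16.8$, eq. (4) gives $Y_t<2.8$. With $\rho=\ln(Y_t/Y_b)$,

$$
\rho'=\tfrac25u_1+Y_\tau-5(Y_t-Y_b),\qquad
\Big(\ln\frac{Y_b}{Y_\tau}\Big)'=\tfrac{16}3u_3-\tfrac43u_1-Y_t-3(Y_b-Y_\tau).
$$

Each derivative is positive when the two couplings concerned are equal, so $Y_t\ge Y_b\ge Y_\tau$. Consequently $e^{6x_t}\le1+6y_0F_t$, $e^{7x_b}\le1+7y_0F_b$ and $e^{7x_\tau}\le1+7y_0F_\tau$. This gives

$$e^{6x_t}\le5.35,\qquad x_b\le0.26,\qquad x_\tau\le0.18 .$$

Next, $\rho'\le\frac25u_1+Y_\tau(1-5\rho)$. Hence $\rho\le0.05+\frac15(1-e^{-0.9})<\ln1.2$, and $Y_t\le1.2Y_b$.

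We have $\gamma_b>7.8$, and $\gamma_\lambda\le3.6$ implies $Y_\lambda<0.1$. Thus $Y_b'>0$ at $Y_b=\frac12$, and $Y_b$ never falls below $\frac12$. It follows that $Y_\lambda'\le0.6Y_\lambda$. Since also $Y_k'\le0$,

$$x_\lambda\le0.0093,\qquad x_k\le0.009,\qquad\lambda^2v^2\le m_Z^2/10 .$$

From now on $x_i$ means $x_i(z_0)$. Integrating the expressions for $Y_b$ and $Y_\tau$ gives

$$
e^{8.2x_b}\ge1+8.2\,y_0F_be^{-0.01},\qquad e^{4x_\tau}\ge1+4y_0F_\tau e^{-0.79}\ge1.24 .
$$

The first inequality implies $x_b\ge0.136$. We divide the range of $x_b$ into the three intervals of Table 1. In each row $X$ denotes the upper endpoint, and $T\ge e^{6x_t}$ follows from $x_t\le1.2X$ or from $e^{6x_t}\le5.35$. We put $\omega=1-e^{-7x_b}$.

| $x_b$ | $\omega\ge$ | $T$ | $\nu$ | $\ell_t$ | $\ell_b$ | $\Lambda$ |
|---|---|---|---|---|---|---|
| 0.136–0.155 | 0.614 | 3.06 | 0.27 | 0.236 | 0.68 | 9.1 |
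| 0.155–0.190 | 0.662 | 3.93 | 0.18 | 0.181 | 0.61 | 13.5 |
| 0.190–0.260 | 0.735 | 5.35 | 0.06 | 0.069 | 0.43 | 39.5 |

*Table 1. Constants used in the proof of Theorem 3. In every row $\nu\Lambda<2.5$.*

**(ii) An exact representation.** We use the standard method of the adjoint equation. Let $w_i$ solve

$$w_i'=\sum_ja_{ij}Y_jw_j,\qquad w(z_0)=(0.45,\ 1,\ 1,\ 1.45-2\nu,\ -6\nu).$$

With $n=(3,3,1,1,\frac13)$, the matrix $n_ia_{ij}$ is symmetric. Differentiating $\sum_in_iw_iI_i$ and using (5) and (6) gives

$$
\Phi-\nu m_S^2=(1.45-\nu)m_0^2+0.725\,G_\lambda M^2-\sum_in_i\int_0^{z_0}Y_iw_i\,(3m_0^2+G_iM^2+A_i^2).\tag{13}
$$

Define $\xi_i(z)=\int_z^{z_0}Y_i$ and $\eta_i(z)=\int_z^{z_0}Y_iw_i$. Then $w_i=w_i(z_0)-\sum_ja_{ij}\eta_j$.

We claim that $w_t,w_b,w_\tau,w_\lambda$ are positive on $[0,z_0]$. On the largest interval ending at $z_0$ where this holds,

$$w_t\le0.45e^{-6\xi_t},\quad w_b\le e^{-6\xi_b},\quad w_\tau\le e^{-4\xi_\tau},\quad-6(\nu+\eta_\lambda)\le w_k\le0 .$$

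The last inequality gives $|\eta_k|\le0.054(\nu+\eta_\lambda)$, and hence $w_\lambda\le1.45$. Therefore

$$\eta_\lambda\le0.014,\qquad|\eta_k|\le0.067\nu,\qquad\eta_\tau\le\tfrac14(1-e^{-0.72})\le0.129 .$$

Insert these upper bounds in the equations for the $w_i$, using $\xi_\tau\le\xi_b\le\xi_t\le1.2\xi_b$. This yields

$$
\begin{aligned}
e^{6\xi_t}w_t&\ge0.45-\frac{e^{1.2X}-1}{1.2}-0.014\,T\ge\ell_t,\\
e^{6\xi_b}w_b&\ge1-0.54X-0.09\,e^{6X}\ge\ell_b,\\
e^{4\xi_\tau}w_\tau&\ge1-\tfrac32(1-e^{-0.52})-0.014\,e^{0.72}\ge0.36,\\
w_\lambda&\ge1.45-2\nu-0.725\,(1-1/T)-0.129-0.056\ge0.235 .
\end{aligned}\tag{14}
$$

In the second line we used $\xi_b-\xi_\tau\le x_b-x_\tau$. It bounds the $\tau$ contribution by $\frac12e^{6x_b}e^{-4x_\tau}(1-e^{-2x_\tau})\le\frac2{27}e^{6X}$.

All four lower bounds are strictly positive. The interval therefore extends to $z=0$, which proves the claim.

**(iii) The coefficients of $m_0^2$ and $M^2$.** We have

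$$w_t+w_b=1.45-7(\eta_t+\eta_b)-\eta_\tau-2\eta_\lambda,\qquad w_\tau\ge0.59-4\eta_\tau .$$

Integrate backwards from $z_0$, using $Y_t\ge Y_b$ and the monotonicity of $\eta_\tau$ and $\eta_\lambda$. At $z=0$ this gives

$$
7(\eta_t+\eta_b)\ge\omega\,(1.45-\eta_\tau-2\eta_\lambda),\qquad
\eta_\tau\ge\tfrac{0.59}4(1-e^{-4x_\tau})\ge0.028 .
$$

The coefficient of $m_0^2$ in (13) is thus

$$1.45-\nu-3\sum_in_i\eta_i(0)\le1.366-1.828\,\omega-0.933\,\nu,$$

which is negative in every row of Table 1. The same bounds give $3(\eta_t+\eta_b)\ge0.34$.

The products $Y_tw_t$ and $Y_bw_b$ increase with $z$. Indeed, their logarithmic derivatives are at least $\gamma_t-Y_b-Y_\lambda$ and $\gamma_b-Y_t-Y_\tau-Y_\lambda$, and both are positive.

The function $G_b\le G_t$ also increases. Its mean on $[0,z_0]$ is at least $\frac{16}9(u_3-1)+3(1-u_2)\ge2.54$, with $u_a$ evaluated at $z_0$. Furthermore $G_k=0$ and $\frac12G_\lambda\le0.478$. By Chebyshev's integral inequality, the coefficient of $M^2$ is at most

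$$1.45\times0.478-0.34\times2.54<-0.17 .$$

Put $P=\sum_{i\ne k}n_i\int_0^{z_0}Y_iw_iA_i^2\ge0$ and $\bar A=\max_z|A_k(z)|$. Equation (13) now implies

$$\mathcal Q^2\equiv\Phi+P+0.17M^2\le\nu\left(m_S^2+0.0224\,\bar A^2\right).\tag{15}$$

**(iv) The minimization conditions.** By (2), the hypothesis on $m_{H_2}^2$ reads $(m^2+m_Z^2)\cos^2\beta\le\mu^2$. Hence $M_A^2\cos^2\beta\le\mu^2$. Since (12) is assumed to fail,

$$t\equiv M_A^2\sin^2\beta/\mu^2\in[1.46,\tan^2\beta].$$

Equation (2) and $\lambda^2v^2\le m_Z^2/10$ give

$$\Phi>(t-1.45)\mu^2>0,\qquad B^2=t^2\mu^2/\tan^2\beta .$$

The inequality $t^2/\tan^2\beta\le1.01(t-1.45)$ holds at both ends of the range of $t$, and by convexity throughout it. Thus

$$B^2\le1.01\,\Phi,\qquad B^2\le M_A^2 .$$

Let $\Delta=A_k-A_\lambda$ at $Q_0$, and let $\epsilon=\lambda p_0/s=B\lambda^2v^2/M_A^2$. Then $0\le\epsilon\le B$ and $\epsilon B\le\lambda^2v^2$. Equation (3) becomes

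$$m_S^2=-K^2-K(\Delta+B-\epsilon)+\epsilon B-\lambda^2v^2\le-K^2+|K|\,(|\Delta|+B).\tag{16}$$

**(v) The trilinear terms.** The input $A$ cancels in $\Delta$. With $j_i=\int_0^{z_0}Y_i|A_i|$ and $e_\lambda\le0.53$, eq. (5) gives

$$|\Delta|\le3j_t+3j_b+j_\tau+2j_\lambda+0.53|M|+0.036\bar A .$$

By (14), the integrals $n_i\int_0^{z_0}Y_i/w_i$ for $i=t,b,\tau,\lambda$ are at most

$$\frac{T-1}{2\ell_t},\qquad\frac{e^{6X}-1}{2\ell_b},\qquad0.74,\qquad0.04,$$

respectively. The entries $\Lambda$ of Table 1 satisfy

$$\Lambda\ge\frac{T-1}{2\ell_t}+\frac{e^{6X}-1}{2\ell_b}+0.74+4(0.04)+\frac{0.53^2}{0.17}+1.01 .$$

Set $R=\sqrt\Lambda\,\mathcal Q$. The Cauchy–Schwarz inequality then yields

$$|\Delta|+B\le R+0.036\bar A,\qquad6j_\lambda\le1.2\,\mathcal Q\le0.4R .$$

At $Q_0$ we have $A_k=\Delta+B-K$. Integrating (5) backwards gives

$$\bar A\le|\Delta|+B+|K|+6j_\lambda+0.054\bar A,$$

and hence $\bar A\le1.1\,(1.4R+|K|)$.

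Substituting these bounds in (15) and (16), we obtain

$$
\mathcal Q^2\le\nu\left(-0.93K^2+1.132\,|K|R+0.054R^2\right)\le0.4\,\nu R^2=0.4\,\nu\Lambda\,\mathcal Q^2 .
$$

This is impossible, because $\nu\Lambda<2.5$ and $\mathcal Q^2\ge\Phi>0$. ∎

We may now compare with Ref. [2]. Its first sample point, $h=0.75$ and $\lambda=-k=0.1$, has couplings in the range of Theorem 3. It lists $m_C\simeq5$ TeV, while the heavier chargino is quoted at about 1 TeV. For an exact solution, (12) gives $m_C^2<m_W^2+1.47\mu^2$, so that $m_C$ could not much exceed 1.2 TeV. This bears out the caution expressed there about the accuracy of the minimization.

The other sample points have larger $h$ and lie outside Theorem 3. Theorem 1 still applies to them, and it rules out absolute stability whenever the two Higgs soft masses are negative.

Our upper bound (12) is weaker than the numerical MSSM estimates of Ref. [10]. Its merit is that it is proved with the singlet couplings included and for all soft terms.

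Two limitations should be kept in view. First, the theorems concern the tree-level potential. The doublet fields at the competing point are typically of order $s\sqrt{|k/\lambda|}$. Loop corrections contain logarithms of this scale over $Q_0$, which we have not included and which become important for very small $\lambda$.

Second, a deeper minimum need not make the vacuum short-lived, and we have not computed a lifetime. Metastability is often accepted for the sfermion directions of the constrained NMSSM [11]. Here it arises within the Higgs sector.

## 4. Conclusions

We have shown that an absolutely stable tree-level vacuum of the NMSSM requires

$$m_C^2>m_W^2+\frac{3\mu^2}{2+\sin2\beta}$$

for $\tan\beta\ge4$ and $|\mu|\ge m_Z$. The bound is independent of $\lambda$, $k$, the trilinear terms and their phases, and it is optimal at each $\tan\beta$. It survives in the limit where the singlet decouples. The heaviness of the second Higgs doublet relative to the higgsinos is thus a consequence of stability, whatever the boundary conditions.

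At $\tan\beta\ge40$ the bound demands $m_{H_1}^2+0.45\,m_{H_2}^2>0$. In the range covered by Theorem 3, Yukawa unification with universal soft terms and radiative breaking cannot give an absolutely stable vacuum for any $m_0$, $A$ and $M_{1/2}$. Such a model must either accept a metastable tree-level vacuum or depart from universal boundary conditions.
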